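\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{d}

\title{Bass notes of random double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every double cover of an arbitrary hyperbolic surface $X$ of large finite area has no new eigenvalues below $\min\{\lambda_1(X),\frac14\}-o(1)$. This is an asymptotic form of the Bilu--Linial conjecture for surfaces, as corrected by Hatcher and Petri. We deduce that every surface has an infinite tower of double covers with almost no loss of spectral gap, and that the spectral gaps of the double covers of any closed surface of large genus are nearly dense in $[0,\min\{\lambda_1(X),\frac14\}]$.
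\end{abstract}

\maketitle

\section{Introduction}

In this article, a hyperbolic surface is connected, orientable, complete and of finite area. The \textbf{spectral gap}, or bass note, $\lambda_1(X)$ of such a surface is the infimum of the non-zero spectrum of its Laplacian. We will write
\[
\Lambda(X)=\min\left\{\lambda_1(X),\tfrac14\right\}.
\]
Each class $\chi\in H^1(X,\ZZ/2\ZZ)$ defines a double cover $Y_\chi\to X$, which is connected if $\chi\neq0$. The \textbf{new spectrum} of $Y_\chi$ is the spectrum of the Laplacian on the functions that are odd under the deck involution. We denote its infimum by $\lambda(\chi)$.

Can one always pass to a double cover without lowering the bass note? For graphs, Marcus, Spielman and Srivastava \cite{MSS} proved the relevant half of a conjecture of Bilu and Linial \cite{BL}: some double cover has no new Laplacian eigenvalues below the spectrum of the universal cover. The analogue for surfaces would be that $\lambda(\chi)\geq\frac14$ for some $\chi$. This was asked, and conjectured, by several authors (see the account in \cite{HaP}). Hatcher and Petri \cite{HaP} recently disproved it, using surfaces that have a very small spectral gap themselves. They then asked \cite[Question 1.6]{HaP} whether every hyperbolic surface satisfies
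\begin{equation}\label{eq_question}
\max_\chi\;\lambda(\chi)\;\geq\;\Lambda(X).
\end{equation}
They prove this for four-punctured spheres and for an open set of pinched surfaces in every genus.

We will prove \eqref{eq_question} for all surfaces, up to an error that tends to zero as the area grows. In fact, almost every double cover works:

\begin{mainthm}\label{thm_main}
There is a universal constant $C_0$ such that the following holds. If $X$ is a hyperbolic surface of area $A$, then all but a proportion of at most $2e^{-\sqrt A}$ of the classes $\chi\in H^1(X,\ZZ/2\ZZ)$ satisfy
\[
\lambda(\chi)\;\geq\;\Lambda(X)-\frac{C_0}{\sqrt{\log\log A}}.
\]
\end{mainthm}

No assumption is made on $X$: it may have cusps and any number of short geodesics. For a fixed error $\eps$, the proportion of exceptions is exponentially small in $A$ (see \eqref{eq_fixed_eps}). There are few enough exceptions that the construction can be repeated indefinitely, at a total cost of just twice the error:

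\begin{mainthm}\label{thm_tower}
Every hyperbolic surface $X$ of area $A$ has an infinite tower of connected double covers $\cdots\to X_2\to X_1\to X_0=X$ such that
\[
\lambda_1(X_j)\;\geq\;\Lambda(X)-\frac{2C_0}{\sqrt{\log\log A}}\quad\text{for all }j.
\]
\end{mainthm}

Magee \cite{Magee} and Hide--Petri \cite{HP} proved that the bass notes of non-compact and of closed arithmetic surfaces, respectively, are dense in $[0,\frac14]$. Both proofs use the double covers of a carefully designed random surface. It turns out that any surface of large genus will do:

\begin{mainthm}\label{thm_dense}
For every $\eps>0$ there is a $g_0$ such that, for every closed hyperbolic surface $X$ of genus at least $g_0$, the set $\{\lambda_1(Y_\chi):\chi\neq0\}$ is $\eps$-dense in $[0,\Lambda(X)]$.
\end{mainthm}

Applied to any sequence of closed arithmetic surfaces of growing genus with $\lambda_1\to\frac14$, such as that of \cite{LM}, this gives back the theorem of \cite{HP}.

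Finally, a mild lower bound on the systole allows us to replace $\Lambda(X)$ by $\frac14$:

\begin{mainthm}\label{thm_systole}
For every $\eps\in(0,\frac14)$ there is an $A_0$ such that the following holds. If $X$ is a closed hyperbolic surface of area $A\geq A_0$ with $\lambda_1(X)\geq\eps$ and $\sys(X)\geq 32\,\eps^{-1}\log\log A$, then all but a proportion of at most $1/A$ of the classes $\chi$ satisfy $\lambda(\chi)\geq\frac14-\eps$.
\end{mainthm}

In particular, \eqref{eq_question} holds exactly for those of these surfaces that have $\lambda_1(X)\leq\frac14-\eps$. We do not prove the exact inequality in general. Theorem \ref{thm_main} says nothing when $\lambda_1(X)$ is smaller than the error term, and it does not produce surfaces of large area with $\lambda_1\geq\frac14$.

\subsection{Strategy of proof}

Averaging over $\chi$ amounts to working on the homology cover $\Xh\to X$, whose deck group is $H_1(X,\ZZ/2\ZZ)$. If many classes $\chi$ had a low eigenvalue, then a ball of moderate radius $L$ in $\Xh$ would have a low Dirichlet eigenvalue. Such a ball covers all of $X$ many times over. We will show that it can nevertheless be cut, at a small cost in energy, into pieces that each project to a subset of $X$ of area $O(L)$. Small subsets of $X$ have no Dirichlet eigenvalues much below $\lambda_1(X)$, and the theorem follows.

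The cutting is easiest to picture when $X$ is a graph. A point of the ball then consists of a vertex $x$ and a set $z$ of at most $L$ edges, namely those used an odd number of times on the way from the center to $x$. Remove every edge of $X$ with a small probability $\delta$. On each of the resulting pieces of the ball, the set of removed edges that belong to $z$ is constant. Because $z$ contains a path that starts at $x$, one of these edges is likely to lie within distance about $1/\delta$ of $x$. So $x$ is confined to a small set that depends only on the piece.

On a surface, three more things need to be done:
\begin{enumerate}
\item The coordinates on $\Xh$ are intersection numbers with closed curves. These curves can be long and we need about $A$ of them, so they overlap heavily. We use the fundamental cycles of a random spanning tree of a cell decomposition, built so that all the heavy overlap takes place on a sparse subtree (Section \ref{sec_trees}).
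\item Crossing this subtree changes many coordinates at once, so $z$ is no longer a small set. We therefore cut twice. The first round determines $z$ up to $O(L)$ coordinates and the second round locates $x$ (Section \ref{sec_balls}).
\item We need to return from $\Xh$ to the double covers in the presence of cusps and thin collars. We do this with the wave equation, started in the thick part (Section \ref{sec_covers}).
\end{enumerate}

\subsection{Further notes and references}

Near optimal spectral gaps are known for random covers of a \emph{fixed} surface whose degree tends to infinity \cite{HM,LM,MPvH}, and for Weil--Petersson random surfaces \cite{AM,HMT}; see \cite{Petri} for a survey. Our regime is the opposite one: the degree is two and the base is large and arbitrary. We do not use strong convergence or the polynomial method.

The closest precedents concern random double covers of regular graphs. Agarwal--Chandrasekaran--Kolla--Madan \cite{ACKM} bound the new eigenvalues by a constant multiple of the largest non-trivial eigenvalue of the base. Mohanty--O'Donnell--Paredes \cite{MOP} obtain a near optimal bound when small balls in the base contain at most one cycle. Theorem \ref{thm_systole} is a counterpart of their result.

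Several of our tools are borrowed. Dirichlet eigenvalues of balls in covers were used by Friedman--Tillich \cite{FT} in coding theory. The wall structure on homology covers of graphs was exploited by Arzhantseva--Guentner--\v Spakula \cite{AGS}. Partitioning a Hamming cube by sampling coordinates is familiar from \cite{IM}. The deduction of Theorem \ref{thm_dense} is the switching argument of \cite{Magee,HP}, with a different delocalization estimate.

\section{The model}\label{sec_model}

From here on, $X$ is a hyperbolic surface of area $A$; note that $A\geq2\pi$. The letters $c$ and $C$ denote positive universal constants whose values may change from one occurrence to the next.

\subsection{Double covers and the homology cover}

Let $H=H_1(X,\ZZ/2\ZZ)$ and let $\Xh\to X$ be the connected regular cover with deck group $H$. We identify the odd functions on $Y_\chi$ with
\[
L^2(X,\chi)=\left\{f\in L^2(\Xh):\;f(hp)=(-1)^{\chi(h)}f(p)\text{ for all }h\in H\right\},
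\]
where we compute inner products by integrating over $X$. The spectrum on this space is discrete below $\frac14$. We have $\lambda(0)=0$, and $\lambda(\chi)>0$ if $\chi\neq0$. A subspace $V$ of $H^1(X,\ZZ/2\ZZ)$ of dimension $k$ defines a connected regular cover $Y_V\to X$ with deck group $(\ZZ/2\ZZ)^k$, and
\begin{equation}\label{eq_abelian}
\lambda_1(Y_V)=\min\Big\{\lambda_1(X),\;\min_{\chi\in V-\{0\}}\lambda(\chi)\Big\}.
\end{equation}

Our random cover is $Y_\chi$, with $\chi$ uniformly distributed in $H^1(X,\ZZ/2\ZZ)$. For $F\in L^2(\Xh)$, set $F^\chi(p)=\sum_{h\in H}(-1)^{\chi(h)}F(hp)$. Parseval's identity and unfolding give
\begin{equation}\label{eq_parseval}
\EE\norm{F^\chi}^2=\int_{\Xh}F^2\qquad\text{and}\qquad\langle F^\chi,f\rangle=\int_{\Xh}Ff\quad\text{for }f\in L^2(X,\chi).
\end{equation}

\subsection{Bass notes of small sets}

For $S>0$, we define
\[
\mu(S)=\min\left\{\frac14,\;\inf_u\frac{\int_X\abs{\nabla u}^2}{\int_Xu^2}\right\},
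\]
where $u$ runs over the non-zero, compactly supported Lipschitz functions on $X$ with $\area\{u\neq0\}\leq S$. We have two lower bounds on this quantity.

\begin{lem}\label{lem_mu}
\begin{enumerate}[label=(\alph*)]
\item If $S\leq A$, then $\mu(S)\geq(1-S/A)\,\Lambda(X)$.
\item If $X$ is closed, $\sys(X)\geq8$ and $S\geq1$, then $\mu(S)\geq\frac14-8\log(CS)/\sys(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be as above with $\int u^2=1$, so that $(\int\abs u)^2\leq S$. The Poincar\'e inequality gives $\int\abs{\nabla u}^2\geq\lambda_1(X)(1-S/A)$, which proves (a).

For (b), set $t=\sys(X)/8\geq1$. By \cite{DM}, the heat kernel of $\HH^2$ at time $t$ and distance $\rho$ is at most $C(1+\rho)e^{-t/4-\rho/2-\rho^2/4t}$. A ball of radius $\rho$ in $\HH^2$ contains at most $Ce^\rho$ lifts of a given point of $X$, and at most one if $\rho<4t$. When $\rho\geq4t$ we have $\rho^2/4t\geq\rho$. Summing over the lifts, we find that the heat kernel of $X$ at time $t$ is at most $Ce^{-t/4}$. So, by Jensen's inequality,
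\[
\exp\Big(-t\int\abs{\nabla u}^2\Big)\leq\langle e^{-t\Delta}u,u\rangle\leq CSe^{-t/4}.\qedhere
\]
\end{proof}

\subsection{The thick part}

Remove from $X$ the open cusp regions bounded by horocycles of length $1$. Around each simple closed geodesic of length at most $\frac12$, also remove the open collar whose two boundary curves have length $1$. By the collar lemma \cite[Chapter 4]{Buser}, these regions are embedded and at least a universal distance apart. We call what remains the \textbf{thick part} $X^\circ$, and we write $X^+$ for its closed $1$-neighborhood. On $X^+$, the injectivity radius is at least a universal constant $r_0\in(0,1)$.

\begin{lem}\label{lem_thick}
Let $\eps>0$ and let $f\in L^2(X,\chi)$ be a normalized eigenfunction with eigenvalue $\lambda\leq\frac14-\eps$. Then $\int_{X^+}f^2\geq\eps^2/4$.
\end{lem}

\begin{proof}
Each removed region carries a vector field $\xi$ with $\abs\xi\leq1$ and divergence $1$. In a cusp this is $-y\partial_y$, and in a collar it is $\tanh(\rho)\partial_\rho$, where $\rho$ is the signed distance to the core. So if $v\in H^1(X)$ vanishes on $X^\circ$, then
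\[
\norm v^2=-2\int v\,\langle\xi,\nabla v\rangle\leq2\norm v\norm{\nabla v}.
\]
Apply this to $v=\abs f\cdot\min\{1,\dist(\cdot,X^\circ)\}$. With $\tau=\int_{X^+}f^2$, we obtain $\frac12(1-\sqrt\tau)\leq\sqrt\lambda+\sqrt\tau$. As $\frac12-\sqrt\lambda\geq\eps$, this gives $\sqrt\tau\geq2\eps/3$.
\end{proof}

\section{Spanning trees with a sparse trunk}\label{sec_trees}

\subsection{A cell decomposition}

The \textbf{faces} of a graph $G\subset X$ are the components of $X-G$. We call their closures closed faces.

\begin{lem}\label{lem_cells}
There is a universal integer $D\geq2$ such that $X$ contains a finite connected graph $G$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every face is a disk or a once-punctured disk, bounded by a closed walk of at most $D$ edges. Every vertex has degree at most $D$.
\item Every closed ball of radius $1$ meets at most $D$ closed faces. The $1$-neighborhood of every closed face has area at most $D$.
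\item The number $n$ of vertices satisfies $A/D\leq n\leq DA$. Every vertex lies on a triangular face of area at least $1/D$.
\end{enumerate}
\end{lem}

\begin{proof}
The compact surface $X^\circ$ has uniformly bounded geometry. Indeed, the injectivity radius is bounded below, and the boundary curves have length $1$, have geodesic curvature at most $1$ in absolute value and have collars of universal width. So $X^\circ$ has a triangulation by triangles that are uniformly bi-Lipschitz to a fixed Euclidean triangle. We let $G$ be its $1$-skeleton, together with one edge across each removed collar.

The faces are the triangles, the cusp regions and the collars cut open. The last two kinds have area at most $2$ and are bordered by boundedly many triangles. This gives (a), (c) and the second half of (b). The triangles that meet a ball of radius $1$ lie in a ball of bounded radius, so there are boundedly many. Any other closed face that meets the ball either contains it or borders one of these triangles.
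\end{proof}

We fix such a graph $G$. For a set $U$ of vertices, $\partial U$ denotes the set of vertices outside $U$ that have a neighbor in $U$.

\begin{lem}\label{lem_expander}
Suppose that $\lambda_1(X)\geq\eps$, where $0<\eps\leq\frac14$. Then $\abs{\partial U}\geq c\eps\abs U$ whenever $\abs U\leq n/2$.
\end{lem}

\begin{proof}
Let $\Omega$ be the union of the closed faces that have a vertex in $U$, and set $u=\max\{0,1-\dist(\cdot,\Omega)\}$. Then $\area\{u=1\}\geq c\abs U$.

Suppose that a closed face contains a point at which $0<u<1$. Then it has no vertex in $U$. By Lemma \ref{lem_cells}(a) and (b), its vertices are within graph distance $D^2$ of $U$. At most $C\abs{\partial U}$ vertices outside $U$ are within distance $D^2+1$ of $U$. It follows that
\[
\int\abs{\nabla u}^2\leq C\abs{\partial U}\qquad\text{and}\qquad\area\{u=0\}\geq c\left(\frac n2-C\abs{\partial U}\right).
\]
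If $C\abs{\partial U}\geq n/4$, there is nothing left to prove. Otherwise $\area\{u=0\}\geq cA$, and the Poincar\'e inequality gives
\[
\int\abs{\nabla u}^2\geq\frac{\eps}{2A}\iint(u(x)-u(y))^2\,dx\,dy\geq c\eps\abs U.\qedhere
\]
\end{proof}

\subsection{The trunk}

For $0<\eps\leq\frac14$, we set
\begin{equation}\label{eq_theta}
\theta=\frac{\eps^2}{9(3D^2+2)}.
\end{equation}

\begin{prp}\label{prp_trunk}
There are universal constants $C_1$ and $C_2$ such that the following holds with $R=\lceil C_1\eps^{-2}\rceil$. If $\lambda_1(X)\geq\eps$ and $A\geq\exp(C_2\eps^{-2})$, then there is a random spanning tree $\calT$ of $G$, with a non-empty subtree $T\subset\calT$, such that
\begin{enumerate}[label=(\alph*)]
\item every vertex is joined to $T$ by a path of at most $R$ edges in $\calT$, and
\item $\PP(v\in T)\leq\theta$ for every vertex $v$.
\end{enumerate}
\end{prp}

We will call $T$ the \textbf{trunk} of $\calT$.

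\begin{proof}
Let $P$ be the transition operator of the lazy random walk on $G$ and let $\pi$ be its stationary measure, so that $\frac1{Dn}\leq\pi(v)\leq\frac Dn$. By Lemma \ref{lem_expander} and Cheeger's inequality for Markov chains \cite[Chapter 13]{LP}, $P$ has spectral gap $\gamma\geq c\eps^2$. If a function $\phi$ vanishes on a set $U$, then its variance is at least $\pi(U)\norm\phi_\pi^2$. Hence
\[
0\leq\langle P\phi,\phi\rangle_\pi\leq(1-\gamma\pi(U))\norm\phi_\pi^2.
\]
So a stationary walk of $t$ steps avoids $U$ with probability at most $(1-\gamma\pi(U))^t$.

Run such a walk for $t=\lfloor\theta n/4D\rfloor$ steps and let $T_0$ be a spanning tree of the subgraph it traces out. Once $C_1$ is fixed, we choose $C_2$ so that $n\geq2^{R+1}$ and $\theta n\geq8D$. Then
\[
\PP(v\in T_0)\leq(t+1)D/n\leq\theta/2.
\]
By Lemma \ref{lem_expander}, the ball of radius $R-1$ around any vertex $u$ has at least $e^{c\eps R}$ vertices. Since $t\geq\theta n/8D$, we get
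\begin{equation}\label{eq_far}
\PP\big(\dist_G(u,T_0)\geq R\big)\leq\exp\left(-c\,\eps^4e^{c\eps R}\right)\leq\frac{\theta}{2D^{R+1}}.
\end{equation}
The last inequality holds for all $\eps\leq\frac14$ if $C_1$ is large enough, and this is how we choose $C_1$.

Now join every vertex outside $T_0$ to a neighbor that is closer to $T_0$, which we call its parent. This extends $T_0$ to a spanning tree $\calT$. Let $T$ be the subgraph of $\calT$ spanned by $T_0$ and the vertices that have a descendant $R$ generations below them. If a vertex of $T-T_0$ has such a descendant, then so does its parent. So $T$ is a subtree, and it satisfies (a).

If $v\in T-T_0$, then one of the at most $D^{R+1}$ vertices within distance $R$ of $v$ is at distance at least $R$ from $T_0$. By \eqref{eq_far}, this has probability at most $\theta/2$, which proves (b).
\end{proof}

\section{Bass notes of balls in the homology cover}\label{sec_balls}

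For a constant $C$, we will write
\[
\Theta_C(\eps)=\exp\left(\exp\left(C\eps^{-2}\right)\right).
\]
The following estimate is the heart of the article.

\begin{prp}\label{prp_ball}
There is a universal constant $C_3$ such that the following holds with $\Theta=\Theta_{C_3}(\eps)$. Suppose that $0<\eps\leq\frac14$, $\lambda_1(X)\geq\eps$ and $A\geq\Theta$. Then every smooth function $F$ with compact support in an open ball of radius $L\geq1$ in $\Xh$ satisfies
\[
\int_{\Xh}\abs{\nabla F}^2\;\geq\;\big(\mu(\Theta L)-\eps\big)\int_{\Xh}F^2.
\]
\end{prp}

Let $p_0$ be the center of the ball. After moving it slightly, we may assume that it does not lie over $G$. We write $\calU$ for the set of points of the ball that do not lie over $G$. Throughout this section, $x$ denotes the image in $X$ of a point $p\in\Xh$, and similarly for $p'$ and $\bar p$.

\subsection{Walls}

Let $\calT$ be a spanning tree of $G$. For each edge $e\notin\calT$, the graph $\calT\cup e$ contains a unique simple closed curve $\gamma_e$, the \textbf{wall} of $e$. If $p$ does not lie over $\gamma_e$, we let $z_e(p)\in\ZZ/2\ZZ$ be the intersection number of $\gamma_e$ with the image of a path from $p_0$ to $p$. This does not depend on the path, because loops in $\Xh$ project to loops that are trivial in $H$. The function $z_e$ is locally constant off the preimage of $\gamma_e$. For $p\in\calU$, we set
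\[
z(p)=\{e\notin\calT:\;z_e(p)=1\}.
\]
We will also view sets of edges as subgraphs of the \textbf{dual graph} of $G$, whose vertices are the faces.

\begin{lem}\label{lem_walls}
\begin{enumerate}[label=(\alph*)]
\item Let $p,p'\in\calU$. The symmetric difference $z(p)\triangle z(p')$ contains a simple dual path, possibly empty, from the face of $x$ to the face of $x'$.
\item There is a universal constant $C_4$ such that $z$ takes at most $e^{C_4L}$ values on $\calU$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a path from $p'$ to $p$ whose image is transverse to $G$ and avoids the vertices. Let $\kappa(e)\in\ZZ/2\ZZ$ be the parity of the number of times this image crosses $e$. The sum of $\kappa$ around a face is $1$ if and only if the face contains exactly one of $x$ and $x'$.

Add to $\kappa$ the coboundary of a function on the vertices, chosen so that the result $\kappa'$ vanishes on $\calT$. This does not change sums along closed walks. In particular, for $e\notin\calT$, the value $\kappa'(e)$ is the sum of $\kappa$ along $\gamma_e$, which is $z_e(p)+z_e(p')$. So $z(p)\triangle z(p')$ is the support of $\kappa'$. If $x$ and $x'$ lie in distinct faces, these two faces are thus the only vertices of odd degree of this dual subgraph. They must then lie in the same component.

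(b) A point $p\in\calU$ is joined to $p_0$ by a transverse path of length less than $L$, and $z(p)$ is determined by the crossing parities $\kappa$ of this path. By Lemma \ref{lem_cells}(b), its image meets at most $2DL$ closed faces. These form a connected set, containing the face below $p_0$, in the graph in which closed faces are adjacent if they intersect. That graph has degree at most $D^2$, so there are at most $e^{CL}$ such sets. Given the set, there are at most $2^{2D^2L}$ possibilities for $\kappa$.
\end{proof}

\subsection{The order of constants}

The numbers $\eps$ and $L$ are given.
\begin{itemize}
\item[\textbf{C1}] We take $\theta$ as in \eqref{eq_theta} and $R$ as in Proposition \ref{prp_trunk}.
\item[\textbf{C2}] We set $\delta=\theta D^{-R-2}$. This is the rate at which we will sample walls.
\item[\textbf{C3}] We set $K=\lceil\delta^{-1}\log(1/\theta)\rceil$ and $m=\lceil\delta^{-1}(C_4L+\log(1/\theta))\rceil$, so that
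\begin{equation}\label{eq_Km}
(1-\delta)^K\leq\theta\qquad\text{and}\qquad e^{C_4L}(1-\delta)^m\leq\theta.
\end{equation}
\item[\textbf{C4}] We have $K\leq\exp(C\eps^{-2})$ and $m\leq L\exp(C\eps^{-2})$. So we can fix a universal $C_3\geq C_2$ such that
\begin{equation}\label{eq_size}
(2m+1)D^{K+2}\leq\Theta_{C_3}(\eps)\,L.
\end{equation}
\end{itemize}

\subsection{Cutting the ball}

Sample $(\calT,T)$ as in Proposition \ref{prp_trunk}. Then sample two independent sets $B_1$ and $B_2$ of edges outside $\calT$, each of which contains every such edge independently with probability $\delta$. We will cut along the subgraph
\[
Z=T\cup\bigcup_{e\in B_1\cup B_2}\gamma_e.
\]

\begin{lem}\label{lem_cut}
For every $x\in X$, we have $\PP(\dist(x,Z)\leq1)\leq3D^2\theta$.
\end{lem}

\begin{proof}
By Proposition \ref{prp_trunk}(a), a vertex of $\gamma_e-T$ is within graph distance $R$ of an endpoint of $e$. So a vertex outside $T$ lies on at most $D^{R+2}$ walls. Hence any given vertex lies in $Z$ with probability at most $\theta+2\delta D^{R+2}=3\theta$. If $\dist(x,Z)\leq1$, then $Z$ contains a vertex of one of the closed faces that meet the unit ball around $x$. There are at most $D^2$ such vertices.
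\end{proof}

The \textbf{label} of a point $p\in\Xh$ that does not lie over $Z$ is the pair $\zeta(p)=(\zeta_1,\zeta_2)$, where
\[
\zeta_i=\{e\in B_i:\;z_e(p)=1\}.
\]
The label is locally constant. We now attach a small subset $\Omega_\zeta$ of $X$ to each label.

For every value of $\zeta_1$ that occurs on $\calU$, choose a point $\bar p\in\calU$ with $z(\bar p)\cap B_1=\zeta_1$. We make this choice before sampling $B_2$. Set
\[
E_\zeta=\zeta_2\,\triangle\,\big(z(\bar p)\cap B_2\big).
\]
If $\zeta_1$ does not occur on $\calU$, or if $\abs{E_\zeta}>m$, we let $\Omega_\zeta$ be empty. Otherwise, $\Omega_\zeta$ is the union of the closed faces within dual distance $K$ of either the face of $\bar x$ or a face incident to an edge of $E_\zeta$. It consists of at most $(2m+1)D^{K+1}$ closed faces. By Lemma \ref{lem_cells}(b) and \eqref{eq_size},
\begin{equation}\label{eq_small}
\area\{y\in X:\;\dist(y,\Omega_\zeta)<1\}\leq\Theta L.
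\end{equation}

\begin{lem}\label{lem_locate}
For every $p\in\calU$, we have $\PP\big(x\notin\Omega_{\zeta(p)}\big)\leq2\theta$.
\end{lem}

\begin{proof}
Condition on $\calT$. Consider a value $z'$ of $z$ on $\calU$ with $\abs{z(p)\triangle z'}>m$. The probability that $z'\cap B_1=z(p)\cap B_1$ is at most $(1-\delta)^m$. By Lemma \ref{lem_walls}(b) and \eqref{eq_Km}, with probability at least $1-\theta$ this happens for no such $z'$. In that case, the point $\bar p$ attached to $\zeta_1=z(p)\cap B_1$ satisfies
\begin{equation}\label{eq_close}
\abs{z(p)\triangle z(\bar p)}\leq m.
\end{equation}

Now also condition on a set $B_1$ for which \eqref{eq_close} holds. We have
\[
E_{\zeta(p)}=\big(z(p)\triangle z(\bar p)\big)\cap B_2,
\]
so $\abs{E_{\zeta(p)}}\leq m$ for every $B_2$. Lemma \ref{lem_walls}(a) gives a simple dual path in $z(p)\triangle z(\bar p)$ from the face of $x$ to the face of $\bar x$. If it has at most $K$ edges, then $x\in\Omega_{\zeta(p)}$. If not, then with probability at least $1-(1-\delta)^K\geq1-\theta$, one of its first $K$ edges belongs to $B_2$. That edge lies in $E_{\zeta(p)}$, and again $x\in\Omega_{\zeta(p)}$.
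\end{proof}

\begin{proof}[Proof of Proposition \ref{prp_ball}]
Normalize $F$ so that $\norm F=1$, and write $\mu=\mu(\Theta L)$. We say that $p\in\calU$ is \textbf{lost} if $\dist(x,Z)\leq1$ or $x\notin\Omega_{\zeta(p)}$. Let $b$ be the integral of $F^2$ over the lost points. By Lemmas \ref{lem_cut} and \ref{lem_locate},
\[
\EE\,b\leq(3D^2+2)\theta=\eps^2/9.
\]
We fix an outcome for which $\sqrt b\leq\eps/3$.

For each label $\zeta$, define a function on $\Xh$ by
\[
w_\zeta(p)=\min\{1,\dist(x,Z)\}\cdot\max\{0,1-\dist(x,\Omega_\zeta)\}\qquad\text{if }\zeta(p)=\zeta,
\]
and by $w_\zeta(p)=0$ elsewhere. The label only changes over $Z$, where the first factor vanishes. So the functions $w_\zeta$, and their sum $w$, are $2$-Lipschitz with values in $[0,1]$. At the points of $\calU$ that are not lost we have $w=1$, and hence $\nabla w=0$ at almost all of them. This gives
\begin{equation}\label{eq_cost}
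\norm{wF}\geq1-\sqrt b\qquad\text{and}\qquad\norm{\nabla(wF)}\leq\norm{\nabla F}+2\sqrt b.
\end{equation}

Next, we push each piece $w_\zeta F$ down to $X$ by setting
\[
u_\zeta(x)=\Big(\sum_{p\text{ over }x}(w_\zeta F)(p)^2\Big)^{1/2}.
\]
This function is Lipschitz and compactly supported. It has the same norm as $w_\zeta F$, and $\norm{\nabla u_\zeta}\leq\norm{\nabla(w_\zeta F)}$ by the Cauchy--Schwarz inequality. By \eqref{eq_small}, it vanishes outside a set of area at most $\Theta L$. Therefore
\[
\norm{\nabla(w_\zeta F)}^2\geq\mu\norm{w_\zeta F}^2.
\]
The pieces are non-zero on disjoint open sets, so summing over $\zeta$ yields $\norm{\nabla(wF)}\geq\sqrt\mu\,\norm{wF}$. Combined with \eqref{eq_cost}, this gives
\[
\norm{\nabla F}\geq\sqrt\mu-3\sqrt b\geq\sqrt\mu-\eps.
\]
As $\sqrt\mu\leq\frac12$, we conclude that $\norm{\nabla F}^2\geq\mu-\eps$.
\end{proof}

\section{Building good covers}\label{sec_covers}

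\subsection{Random double covers}

All four theorems in the introduction will follow from the next statement. It says that the new spectrum of a random double cover is controlled by the subsets of $X$ whose area is of order $\log A$.

\begin{thm}\label{thm_tech}
There is a universal constant $C_5$ such that the following holds. If $0<\eps\leq\frac14$, $\lambda_1(X)\geq\eps$ and $0<S\leq A$, then
\[
\PP\big(\lambda(\chi)<\mu(S)-\eps\big)\;\leq\;A\cdot\exp\left(-\frac{S}{\Theta_{C_5}(\eps)}\right).
\]
\end{thm}

\begin{proof}
We may assume that $\mu(S)>\eps$. We may also assume that $S\geq\Theta_{C_5}(\eps)$, as the right hand side exceeds $1$ otherwise. Set
\[
\Theta=\Theta_{C_3}(\eps/3),\qquad L=S/\Theta,\qquad a=\mu(S)-2\eps/3>0.
\]
If $C_5$ is large enough, then $A\geq\Theta$ and $L\geq2$.

Fix a smooth function $k:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and has support in $[0,r_0)$. For $p\in\Xh$ over $x\in X^+$, let $u_p=k(\dist(p,\cdot))$ and
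\[
v_p(t)=\cos\big(t\sqrt{\Delta-a}\big)\,u_p.
\]
This solves $\partial_t^2v+(\Delta-a)v=0$ on $\Xh$ with initial data $(u_p,0)$. By finite propagation speed (see for instance \cite{CGT}), the smooth function $v_p=v_p(L-1)$ has compact support in the open ball of radius $L$ around $p$. Proposition \ref{prp_ball}, applied with $\eps/3$, and conservation of energy give
\[
\frac\eps3\norm{v_p}^2\leq\langle(\Delta-a)v_p,v_p\rangle\leq\langle(\Delta-a)u_p,u_p\rangle\leq C.
\]
The norm of $v_p^\chi$ depends only on $x$ and $\chi$. So, by \eqref{eq_parseval},
\begin{equation}\label{eq_upper}
\EE\int_{X^+}\norm{v_p^\chi}^2dx\leq CA/\eps.
\end{equation}

Now suppose that $\lambda=\lambda(\chi)<\mu(S)-\eps$. Then $\lambda<\frac14-\eps$, so $\lambda$ is an eigenvalue. Let $f\in L^2(X,\chi)$ be a normalized eigenfunction. The average of $f$ over a circle of radius $\rho<r_0$ around $p$ equals $\varphi_\lambda(\rho)f(p)$, where $\varphi_\lambda$ is the spherical function of $\HH^2$. This function is positive for $\lambda\in[0,\frac14]$ and depends continuously on $\lambda$. Hence $\abs{\int u_pf}\geq c\abs{f(p)}$. Using \eqref{eq_parseval}, $a-\lambda\geq\eps/3$ and $L-1\geq L/2$, we obtain
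\[
\norm{v_p^\chi}\geq\abs{\int_{\Xh}v_pf}=\cosh\big((L-1)\sqrt{a-\lambda}\big)\abs{\int_{\Xh}u_pf}\geq c\,e^{\frac L2\sqrt{\eps/3}}\abs{f(p)}.
\]
Lemma \ref{lem_thick} then shows that
\[
\int_{X^+}\norm{v_p^\chi}^2dx\geq c\,\eps^2e^{L\sqrt{\eps/3}}.
\]
Comparing with \eqref{eq_upper}, we find that the probability in question is at most
\[
CA\,\eps^{-3}\exp\left(-\frac{S\sqrt{\eps/3}}{\Theta}\right).
\]
Because $S\geq\Theta_{C_5}(\eps)$, this implies the claim if $C_5$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first show that there is a universal constant $C_6$ such that
\begin{equation}\label{eq_fixed_eps}
\PP\big(\lambda(\chi)<\Lambda(X)-\eps\big)\leq2\exp\left(-\frac{A}{\Theta_{C_6}(\eps)}\right)\qquad\text{for }0<\eps\leq\tfrac14.
\end{equation}
If $\lambda_1(X)<\eps$, the event is empty. Otherwise, we apply Theorem \ref{thm_tech} with $\eps/2$ and $S=\eps A$. By Lemma \ref{lem_mu}(a), $\mu(S)\geq\Lambda(X)-\eps/4$. So the probability is at most $Ae^{-A/M}$, where $M=\Theta_{C_5}(\eps/2)/\eps$. Choose $C_6$ so that $\Theta_{C_6}(\eps)\geq32M^2$. If $A\leq16M^2$, the right hand side of \eqref{eq_fixed_eps} exceeds $1$. If $A>16M^2$, then $\log A\leq2\sqrt A\leq A/2M$, so $Ae^{-A/M}\leq e^{-A/2M}$. This proves \eqref{eq_fixed_eps}.

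Now take a large constant $C_0$ with $C_0^2\geq2C_6$, and set
\[
\eps(A)=\frac{C_0}{\sqrt{\log\log A}}.
\]
If $\eps(A)\geq\frac14$, there is nothing to prove. Otherwise $\log\log A>16C_0^2$, so $A$ exceeds any universal constant we like. In particular,
\[
\Theta_{C_6}(\eps(A))\leq\exp\big(\sqrt{\log A}\big)\leq\sqrt A,
\]
and the theorem follows from \eqref{eq_fixed_eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_systole}]
Set $S=2\,\Theta_{C_5}(\eps/2)\log A$. If $A$ is large in terms of $\eps$, then $S\leq A$, $\sys(X)\geq8$ and $\log(CS)\leq2\log\log A$. Lemma \ref{lem_mu}(b) then gives $\mu(S)\geq\frac14-\eps/2$. By Theorem \ref{thm_tech}, applied with $\eps/2$,
\[
\PP\big(\lambda(\chi)<\tfrac14-\eps\big)\leq Ae^{-2\log A}=1/A.\qedhere
\]
\end{proof}

\subsection{Towers}

Applying Theorem \ref{thm_main} once per double cover would lead to a divergent sum of errors. Instead, we choose many double covers at once.

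\begin{proof}[Proof of Theorem \ref{thm_tower}]
If $\Lambda(X)\leq2\eps(A)$, any tower will do. So suppose that $\Lambda(X)>2\eps(A)$. As before, this forces $A$ to be large.

Set $k=\lfloor\sqrt A\rfloor$ and pick $k$ independent uniform classes. The sum over any non-empty subset of them is again uniform. Since $2^k\cdot2e^{-\sqrt A}<1$, Theorem \ref{thm_main} allows us to choose the classes so that all these sums $\chi$ satisfy
\[
\lambda(\chi)\geq\Lambda(X)-\eps(A)>0.
\]
In particular, none of the sums is zero, so the classes span a subspace $V$ of dimension $k$. By \eqref{eq_abelian}, the cover $Y_V$ satisfies $\Lambda(Y_V)\geq\Lambda(X)-\eps(A)$.

The area of $Y_V$ is $A'=2^kA$. Because $A$ is large, $\log\log A'\geq4\log\log A$, which means that $\eps(A')\leq\eps(A)/2$. So $\Lambda(Y_V)>2\eps(A')$, and we can repeat the argument with $Y_V$ in place of $X$. We obtain an infinite tower in which the losses add up to at most $2\eps(A)$. Each of its steps is a composition of connected double covers. The spectral gap of an intermediate surface is at least that of any surface that covers it, so the bound holds along the entire tower.
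\end{proof}

\subsection{Switching}

In this subsection, $X$ is closed, $0<\eps<\frac14$ and $\lambda_1(X)\geq\eps$.

By Lemma \ref{lem_expander}, the graph $G$ has diameter at most $C\eps^{-1}\log A$. Take a spanning tree that consists of shortest paths to a fixed vertex. Each of its walls $\gamma_e$ then has at most $C\eps^{-1}\log A$ edges. The walls generate $H$. By Poincar\'e duality, the classes $\chi_e$ given by intersection with $\gamma_e$ generate $H^1(X,\ZZ/2\ZZ)$. Following \cite{Magee,HP}, we call the passage from $\chi$ to $\chi+\chi_e$ a \textbf{switch}.

\begin{lem}\label{lem_switch}
Suppose that $A$ is large in terms of $\eps$. If $\lambda(\chi)\leq\Lambda(X)-\eps/2$, then $\lambda(\chi+\chi_e)\leq\lambda(\chi)+\eps/4$ for every $e$.
\end{lem}

\begin{proof}
Let $f\in L^2(X,\chi)$ be a normalized eigenfunction with eigenvalue $\lambda=\lambda(\chi)$. Let $N$ be the $1$-neighborhood of $\gamma_e$, so that $\area(N)\leq C\eps^{-1}\log A$.

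The function $\abs f$ descends to $X$. Because the heat kernel is positive, $\abs f\leq e^{\lambda t}e^{-t\Delta}\abs f$ for all $t>0$. The function $e^{-t\Delta}\abs f$ is the sum of a constant, which is at most $A^{-1/2}$, and a function of norm at most $e^{-\lambda_1(X)t}$. With $t=\log A$, this gives
\[
\sigma:=\Big(\int_Nf^2\Big)^{1/2}\leq A^{-1/4}\sqrt{\area(N)}+A^{-\eps/2}.
\]
The right hand side tends to $0$ as $A\to\infty$.

The double covers $Y_\chi$ and $Y_{\chi+\chi_e}$ are isomorphic over $X-\gamma_e$. So $f\cdot\min\{1,\dist(\cdot,\gamma_e)\}$ defines an odd Lipschitz function on $Y_{\chi+\chi_e}$. Its Rayleigh quotient is at most $(\sqrt\lambda+\sigma)^2/(1-\sigma^2)$, which is at most $\lambda+\eps/4$ when $\sigma$ is small enough.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm_dense}]
We may assume that $\eps<\frac14$. If $\lambda_1(X)\leq\eps$, then any connected double cover has its spectral gap in $[0,\Lambda(X)]\subset[0,\eps]$ and we are done. So suppose that $\lambda_1(X)>\eps$ and that the genus is large.

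Theorem \ref{thm_main} provides a class $\chi$ with $\lambda(\chi)\geq\Lambda(X)-\eps/4$. Connect it to the trivial class by a sequence of switches
\[
0=\chi_0,\;\chi_1,\;\ldots,\;\chi_r=\chi.
\]
Given $s\in[0,\Lambda(X)-\eps/2]$, let $i$ be the first index with $\lambda(\chi_i)>s$. Then $i\geq1$ and $\chi_i\neq0$. By Lemma \ref{lem_switch},
\[
s<\lambda(\chi_i)\leq s+\eps/4<\lambda_1(X).
\]
So, by \eqref{eq_abelian}, the connected cover $Y_{\chi_i}$ has its spectral gap in $(s,s+\eps/4]$. Every point of $[0,\Lambda(X)]$ is within $\eps/2$ of such an $s$, which proves the theorem.
\end{proof}

\begin{thebibliography}{ACKM19}

\bibitem[ACKM19]{ACKM}
N.~Agarwal, K.~Chandrasekaran, A.~Kolla and V.~Madan.
On the expansion of group-based lifts.
\emph{SIAM J. Discrete Math.}, 33(3):1338--1373, 2019.

\bibitem[AGS12]{AGS}
G.~Arzhantseva, E.~Guentner and J.~\v Spakula.
Coarse non-amenability and coarse embeddings.
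\emph{Geom. Funct. Anal.}, 22(1):22--36, 2012.

\bibitem[AM25]{AM}
N.~Anantharaman and L.~Monk.
Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II.
Preprint, arXiv:2502.12268, 2025.

\bibitem[BL06]{BL}
Y.~Bilu and N.~Linial.
Lifts, discrepancy and nearly optimal spectral gap.
\emph{Combinatorica}, 26(5):495--519, 2006.

\bibitem[Bus10]{Buser}
P.~Buser.
\emph{Geometry and spectra of compact Riemann surfaces}.
Birkh\"auser, 2010. Reprint of the 1992 edition.

\bibitem[CGT82]{CGT}
J.~Cheeger, M.~Gromov and M.~Taylor.
Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\emph{J. Differential Geom.}, 17(1):15--53, 1982.

\bibitem[DM88]{DM}
E.~B. Davies and N.~Mandouvalos.
Heat kernel bounds on hyperbolic space and Kleinian groups.
\emph{Proc. London Math. Soc. (3)}, 57(1):182--208, 1988.

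\bibitem[FT05]{FT}
J.~Friedman and J.-P. Tillich.
Generalized Alon--Boppana theorems and error-correcting codes.
\emph{SIAM J. Discrete Math.}, 19(3):700--718, 2005.

\bibitem[HaP26]{HaP}
L.~Hatcher and B.~Petri.
Spectral gaps of double covers of hyperbolic surfaces.
Preprint, arXiv:2610.07193, 2026.

\bibitem[HiP24]{HP}
W.~Hide and B.~Petri.
Limit points of uniform arithmetic bass notes.
Preprint, arXiv:2412.15111, 2024.

\bibitem[HM23]{HM}
W.~Hide and M.~Magee.
Near optimal spectral gaps for hyperbolic surfaces.
\emph{Ann. of Math. (2)}, 198(2):791--824, 2023.

\bibitem[HMT25]{HMT}
W.~Hide, D.~Macera and J.~Thomas.
Spectral gap with polynomial rate for Weil--Petersson random surfaces.
Preprint, 2025.

\bibitem[IM98]{IM}
P.~Indyk and R.~Motwani.
Approximate nearest neighbors: towards removing the curse of dimensionality.
In \emph{Proceedings of STOC 1998}, pages 604--613.

\bibitem[LM23]{LM}
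L.~Louder and M.~Magee.
Strongly convergent unitary representations of limit groups.
With an appendix by W.~Hide and M.~Magee. arXiv:2210.08953, 2023.

\bibitem[LP17]{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov chains and mixing times}.
American Mathematical Society, second edition, 2017.

\bibitem[Mag24]{Magee}
M.~Magee.
The limit points of the bass notes of arithmetic hyperbolic surfaces.
Preprint, arXiv:2403.00928, 2024.

\bibitem[MOP20]{MOP}
S.~Mohanty, R.~O'Donnell and P.~Paredes.
Explicit near-Ramanujan graphs of every degree.
In \emph{Proceedings of STOC 2020}, pages 510--523.

\bibitem[MPvH25]{MPvH}
M.~Magee, D.~Puder and R.~van Handel.
Strong convergence of uniformly random permutation representations of surface groups.
Preprint, arXiv:2504.08988, 2025.

\bibitem[MSS15]{MSS}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees.
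\emph{Ann. of Math. (2)}, 182(1):307--325, 2015.

\bibitem[Pet26]{Petri}
B.~Petri.
Bass notes of random hyperbolic surfaces of large genus.
S\'eminaire Bourbaki, Expos\'e 1255, arXiv:2607.06331, 2026.

\end{thebibliography}

\end{document}
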